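# On the Cahn–Hilliard equation with inertial term, source term and singular potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hyperbolic relaxation of the Cahn–Hilliard equation is studied without viscosity, with a mass source, and with a singular potential such as the logarithmic or the double obstacle one. The singular term can only be bounded in $L^1$, and the usual estimates do not give the compactness needed to identify its limit. In two dimensions, we prove that a global weak solution exists for all finite-energy data compatible with the source, with no smallness condition on the data or on the inertia. In three dimensions, we construct global solutions that satisfy the constitutive inclusion almost everywhere. Their variational inequality holds up to a defect which, inside the domain, is carried by a set of parabolic codimension at least two. The proof localizes on cubes of every size the test of the equation by the deviation from the mean value, and combines it with the balance of momentum.

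## 1. Introduction

The Cahn–Hilliard equation assumes that the mass flux adjusts instantly to the gradient of the chemical potential. In fast phase separation this assumption is questionable, and relaxing the flux leads to an equation of second order in time [10].

For regular potentials this equation is well studied. We refer to [11] for two dimensions, to [12] for three dimensions, and to [13] for a survey. Much less is known for the singular potentials that confine the order parameter to its physical range. The closest result is due to Scala and Schimperna [15]. They constructed weak solutions after adding a viscosity term to the chemical potential, using the duality method developed in [3] for the strongly damped wave equation. In both papers, the damping provides the compactness needed to identify the singular term. For inviscid constrained wave equations, a weaker notion of solution that omits this identification is used in [2, 5]. To our knowledge, global existence for the nonviscous equation with a singular potential has remained open in every dimension $d\ge2$.

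Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a smooth, bounded and connected domain with boundary $\Gamma$, and let $Q:=(0,T)\times\Omega$. We consider the problem

$$\partial_t^2\varphi+\alpha\,\partial_t\varphi+\gamma\varphi-\Delta\mu=f\quad\text{in }Q,\tag{1.1}$$

$$\mu=-\Delta\varphi+\xi+\pi(\varphi),\qquad \xi\in\beta(\varphi)\quad\text{in }Q,\tag{1.2}$$

$$\partial_{\mathbf n}\varphi=\partial_{\mathbf n}\mu=0\ \text{ on }(0,T)\times\Gamma,\qquad \varphi(0)=\varphi_0,\quad\partial_t\varphi(0)=\varphi_1.\tag{1.3}$$

Here $\varphi$ is the order parameter, $\mu$ is the chemical potential, and $f-\gamma\varphi$ is a mass source. Any positive inertia coefficient is reduced to $1$ by rescaling time. The potential is $\widehat\beta+\widehat\pi$, where $\widehat\beta$ is convex and equals $+\infty$ outside $[-1,1]$, and we set $\beta=\partial\widehat\beta$, $\pi=\widehat\pi'$. The main examples are

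$$\widehat\beta_{log}(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r),\qquad \widehat\beta_{2obs}(r)=0\qquad(|r|\le1).$$

Our starting point is an idea of Colli, Gilardi, Signori and Sprekels [7], who treat a parabolic Cahn–Hilliard system with the same source. They test the equation for $\mu$ by the deviation of $\varphi$ from its moving mean value and apply the Miranville–Zelik inequality [14]. This bounds $\xi$ in $L^1$, and a large multiple of the resulting inequality absorbs the terms created by the source. We use this idea twice.

- On the whole domain, it gives the energy estimate together with an $L^1$ bound for $\xi$.
- On a small cube, with the local mean value, it shows that $\xi$ acts as an essentially nonnegative *pressure* in the balance of momentum. If the singular term is lost in the limit, the stress tensor is therefore positive definite at many scales. We show that such a tensor cannot concentrate in space as much as this loss would require.

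That nondegenerate tensors with controlled divergence resist concentration is known from the work of Allard [1], De Philippis and Rindler [8] and Serre [16]. We need a version that is summable over all scales. For it we use square sums in the style of Dorronsoro [9] and Tolsa [19], and the logarithmic test functions of Coifman and Rochberg [6].

Section 2 contains the assumptions and the results. Section 3 deals with an approximating problem, Section 4 with the local estimate, and Section 5 completes the proofs.

## 2. Statement of the problem and main results

Set $H:=L^2(\Omega)$ and $V:=H^1(\Omega)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $H$, $\langle\cdot,\cdot\rangle$ for the pairing of $V^*$ with $V$, and $\overline w$ for the mean value of $w\in V^*$. The operator $\mathcal N$ is the inverse of the Neumann operator $-\Delta$ on elements with zero mean. We also use

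$$\mathcal V:=H^1(0,T;V^*)\cap L^2(0,T;V)\subset C^0([0,T];H),$$

whose duality pairing is denoted by $\langle\!\langle\cdot,\cdot\rangle\!\rangle$.

We assume that $\alpha,\gamma\ge0$, that $\widehat\pi\in C^1(\mathbb R)$ has a Lipschitz derivative, and that

$$\widehat\beta:[-1,1]\to[0,+\infty)\ \text{ is convex and continuous},\qquad\widehat\beta(0)=0,\tag{2.1}$$

$$f\in L^2(0,T;V^*),\qquad\varphi_0\in V,\quad|\varphi_0|\le1,\qquad\varphi_1\in V^*.\tag{2.2}$$

The mean value of $\varphi$ must be the solution $m\in H^2(0,T)$ of

$$m''+\alpha m'+\gamma m=\overline f,\qquad m(0)=\overline{\varphi_0},\quad m'(0)=\overline{\varphi_1}.$$

As a compatibility condition, we require that

$$|m|\le1-\delta_0\ \text{ on }[0,T]\quad\text{for some }\delta_0>0.\tag{2.3}$$

In the conserved case $f=0$, $\gamma=0$, $\overline{\varphi_1}=0$, this just means $|\overline{\varphi_0}|<1$.

It is convenient to integrate (1.1) once in time. Put $v_0:=\mathcal N(\varphi_1-\overline{\varphi_1})$ and

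$$g=g(\varphi,v):=\mathcal N(f-\overline f)-\alpha(v-\overline v)-\gamma\mathcal N(\varphi-\overline\varphi)-\pi(\varphi).$$

Then (1.1)–(1.3) is formally equivalent to

$$\partial_t\varphi+\Delta v=m',\qquad\partial_tv-\Delta\varphi+\xi=g,\qquad\xi\in\beta(\varphi),\tag{2.4}$$

with Neumann conditions and initial data $(\varphi_0,v_0)$.

Following [3, 15], a *weak solution* is a triplet

$$\varphi\in W^{1,\infty}(0,T;V^*)\cap L^\infty(0,T;V),\quad|\varphi|\le1,\qquad v\in L^\infty(0,T;V),\qquad\xi\in\mathcal V^*\tag{2.5}$$

that satisfies $\varphi(0)=\varphi_0$ and

$$\langle\partial_t\varphi,\zeta\rangle=(\nabla v,\nabla\zeta)+(m',\zeta)\quad\text{a.e. in }(0,T),\text{ for all }\zeta\in V,\tag{2.6}$$

$$\langle\!\langle\xi,\zeta\rangle\!\rangle=\int_0^T\!\langle\partial_t\zeta,v\rangle+\int_Q(g\zeta-\nabla\varphi\cdot\nabla\zeta)+(v_0,\zeta(0))\quad\text{for all }\zeta\in\mathcal V\text{ with }\zeta(T)=0,\tag{2.7}$$

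$$\langle\!\langle\xi,\zeta-\varphi\rangle\!\rangle\le\int_Q\big(\widehat\beta(\zeta)-\widehat\beta(\varphi)\big)\quad\text{for all }\zeta\in\mathcal V.\tag{2.8}$$

The energy is

$$\mathcal E(\varphi,v):=\tfrac12\|\nabla v\|^2+\tfrac\gamma2\|\nabla\mathcal N(\varphi-\overline\varphi)\|^2+\int_\Omega\big(\tfrac12|\nabla\varphi|^2+\widehat\beta(\varphi)+\widehat\pi(\varphi)\big).$$

**Theorem 2.1.** *Let $d=2$ and assume (2.1)–(2.3). Then there is a weak solution. Moreover, $\xi$ is represented on $C^1(\overline Q)$ by a finite measure, and for a.a. $t\in(0,T)$*

$$\mathcal E(\varphi(t),v(t))+\alpha\!\int_0^t\!\|\nabla v\|^2\le\mathcal E(\varphi_0,v_0)+\int_0^t\!\big(\langle f-\overline f,v\rangle+(m',\pi(\varphi))\big)+\int_{[0,t]\times\overline\Omega}m'\,d\xi.\tag{2.9}$$

In the next statement, Hausdorff measures refer to the parabolic distance $|t-t'|^{1/2}+|x-x'|$, for which $Q$ has dimension $d+2$.

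**Theorem 2.2.** *Let $d\in\{2,3\}$ and assume (2.1)–(2.3). There are a triplet satisfying (2.5)–(2.7), $\varphi(0)=\varphi_0$ and (2.9), with $\xi$ a finite measure, and a finite measure $P\ge0$ on $\overline Q$, such that*

$$\langle\!\langle\xi,\theta(\zeta-\varphi)\rangle\!\rangle\le\int_Q\theta\big(\widehat\beta(\zeta)-\widehat\beta(\varphi)\big)+\int_{\overline Q}\theta\,dP\tag{2.10}$$

*for all $\zeta\in\mathcal V$ with $|\zeta|\le1$ and all smooth $\theta\ge0$. Furthermore, $P(Q\setminus\Sigma)=0$ for a Borel set $\Sigma\subset Q$ of $\sigma$-finite $d$-dimensional Hausdorff measure. If $d=2$, then $P=0$.*

Theorem 2.1 follows by taking $\theta=1$. The next statement gives the pointwise meaning of (2.10).

**Corollary 2.3.** *Let $\xi=\xi^a+\xi^s$ be the Lebesgue decomposition of $\xi$ in $Q$. Then $\xi^a\in\beta(\varphi)$ a.e. in $Q$. In particular, for the logarithmic potential, $|\varphi|<1$ a.e. and $\xi^a=\beta(\varphi)\in L^1(Q)$.*

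*In addition, the mollifications $U_k$ of $\varphi$ defined in Section 4 converge to $d\xi^s/d|\xi^s|\in\{-1,1\}$ in $L^1(\mathcal K\setminus\Sigma;|\xi^s|)$ for every compact $\mathcal K\subset Q$. For $d=2$, this holds with $\Sigma$ replaced by the empty set.*

Thus, outside $\Sigma$, the singular reaction acts only where a pure phase is reached.

**Remark 2.4.** For $d=3$ our result is partial: we do not prove that $P$ vanishes on $\Sigma$ or on the lateral boundary. Uniqueness and equality in (2.9) are not claimed in any dimension.

We will use three classical facts from harmonic analysis in $\mathbb R^d$ (see [6] and [18, Chs. IV–V]). Here $\mathsf M$ is the uncentered maximal operator over cubes.

- **(T1)** If $0<|G|<\infty$, then $\|\log\mathsf M1_G\|_{BMO}\le c$.
- **(T2)** Let $q\in C_c^\infty$ have zero integral, and let $q_k$ be its $L^1$-normalized dilation to the scale $4^{-k}$. For every cube $B$,
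$$\sum_{4^{-k}\le\operatorname{side}B}\int_B|q_k*\Phi|^2\le c_q\|\Phi\|_{BMO}^2|B|.$$
- **(T3)** Suppose that $\sum_{B'\subseteq B}s(B')^2|B'|\le\sigma^2|B|$ for all cubes $B$ of a nested grid. Then the John–Nirenberg inequality gives
$$\Big|\Big\{x\in B:\sum_{x\in B'\subseteq B}s(B')^2>\lambda\sigma^2\Big\}\Big|\le c\exp(-\lambda/c)|B|.$$

The letter $c$ denotes constants that may change from line to line and never depend on the approximation parameter $\varepsilon$. In Section 4 they depend only on $d$ and $\widehat\beta$.

## 3. Approximation

Let $\widehat\beta_\varepsilon$ and $\beta_\varepsilon$ be the Moreau–Yosida regularizations of $\widehat\beta$ and $\beta$ (see [4]). If $\xi=\beta_\varepsilon(r)$ and $y=r-\varepsilon\xi$, then $|y|\le1$ and

$$\widehat\beta_\varepsilon(r)=\widehat\beta(y)+\tfrac\varepsilon2\xi^2,\qquad\xi(y-s)\ge\widehat\beta(y)-\widehat\beta(s)\quad\text{for }|s|\le1.\tag{3.1}$$

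Taking $s=m+\delta_0\operatorname{sign}\xi$ yields the Miranville–Zelik inequality

$$\beta_\varepsilon(r)(r-m)\ge\delta_0|\beta_\varepsilon(r)|-c.\tag{3.2}$$

The approximating problem is (2.4) with $\xi_\varepsilon=\beta_\varepsilon(\varphi_\varepsilon)$ and $g_\varepsilon=g(\varphi_\varepsilon,v_\varepsilon)$. We set $y_\varepsilon:=\varphi_\varepsilon-\varepsilon\xi_\varepsilon$. For $\psi=\varphi_\varepsilon+iv_\varepsilon$, the problem is the Schrödinger equation

$$\partial_t\psi=i\Delta\psi+m'+i(g_\varepsilon-\xi_\varepsilon).$$

Its nonlinearity is Lipschitz continuous in $H$ and has linear growth in $V$. Picard iteration therefore gives a solution $\varphi_\varepsilon,v_\varepsilon\in C^0([0,T];V)\cap H^1(0,T;V^*)$, and $\overline{\varphi_\varepsilon}=m$.

**Uniform estimate.** Let

$$\mathcal F:=1+\tfrac12\|\nabla v_\varepsilon\|^2+\tfrac12\|\nabla\varphi_\varepsilon\|^2+\int_\Omega\widehat\beta_\varepsilon(\varphi_\varepsilon),$$

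so that $\|g_\varepsilon\|_V^2\le c(\mathcal F+\|f\|_{V^*}^2)$. The energy identity of the linear equation and the chain rule give

$$\mathcal F'=(\nabla g_\varepsilon,\nabla v_\varepsilon)+m'\!\int_\Omega\xi_\varepsilon\le c(\mathcal F+\|f\|_{V^*}^2)+\|m'\|_\infty\|\xi_\varepsilon\|_{L^1(\Omega)}.\tag{3.3}$$

Testing the second equation by $\varphi_\varepsilon-m$ and using (3.2), we find

$$\frac d{dt}(v_\varepsilon,\varphi_\varepsilon-m)+\delta_0\|\xi_\varepsilon\|_{L^1(\Omega)}\le c(\mathcal F+\|f\|^2_{V^*}).\tag{3.4}$$

As in [7], we add a multiple of (3.4) to (3.3), with the factor $M:=(1+\|m'\|_\infty)/\delta_0$. Since $|\varphi_\varepsilon|\le1+\varepsilon|\xi_\varepsilon|$, we have for small $\varepsilon$

$$M|(v_\varepsilon,\varphi_\varepsilon-m)|\le c\mathcal F^{1/2}+c\sqrt\varepsilon\,\mathcal F\le\tfrac12\mathcal F+c.$$

Gronwall's lemma bounds $\mathcal F$ and $\|\xi_\varepsilon\|_{L^1(Q)}$. The mean value of the second equation then bounds $\overline{v_\varepsilon}$. Hence

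$$\|\varphi_\varepsilon\|_{L^\infty(0,T;V)}+\|v_\varepsilon\|_{L^\infty(0,T;V)}+\sqrt\varepsilon\|\xi_\varepsilon\|_{L^\infty(0,T;H)}+\|\xi_\varepsilon\|_{L^1(Q)}\le c.\tag{3.5}$$

**Passage to the limit.** For every $\zeta\in\mathcal V$,

$$\int_Q\xi_\varepsilon\zeta=\int_0^T\!\langle\partial_t\zeta,v_\varepsilon\rangle+\int_Q(g_\varepsilon\zeta-\nabla\varphi_\varepsilon\cdot\nabla\zeta)+(v_0,\zeta(0))-(v_\varepsilon(T),\zeta(T)),\tag{3.6}$$

so $\xi_\varepsilon$ is bounded in $\mathcal V^*$. By (3.5) and [17, Cor. 4], the following convergences hold along a subsequence:

- $\varphi_\varepsilon\to\varphi$ and $v_\varepsilon\to v$ weakly star in $L^\infty(0,T;V)$, and $v_\varepsilon(T)$ converges in $H$;
- $\varphi_\varepsilon,y_\varepsilon\to\varphi$ in $C^0([0,T];H)$, while $v_\varepsilon\to v$ and $g_\varepsilon\to g$ in $L^2(Q)$;
- $\xi_\varepsilon\to\xi$ weakly in $\mathcal V^*$ and weakly star as measures on $\overline Q$.

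This gives (2.5)–(2.7) and $\varphi(0)=\varphi_0$. Inserting the expression for $g_\varepsilon$ into the identity in (3.3) gives (2.9) for the approximating problem, with equality. The inequality (2.9) follows by lower semicontinuity.

Write $S(\varphi,v):=\nabla\varphi\otimes\nabla\varphi+\nabla v\otimes\nabla v$. Along a further subsequence, we define measures $\mathbb S\ge0$ and $P$ on $\overline Q$ by

$$S(\varphi_\varepsilon,v_\varepsilon)\rightharpoonup S(\varphi,v)+\mathbb S,\qquad|\nabla v_\varepsilon|^2-|\nabla\varphi_\varepsilon|^2-\varepsilon\xi_\varepsilon^2\rightharpoonup|\nabla v|^2-|\nabla\varphi|^2+P.$$

By (3.5), every interval $I\subset[0,T]$ satisfies

$$(|\mathbb S|+|P|)(I\times\overline\Omega)\le c|I|.\tag{3.7}$$

Take $\zeta=\theta\varphi_\varepsilon$ in (3.6), with $\theta$ smooth, and express $\partial_t\varphi_\varepsilon$ by the first equation. All terms converge to their counterparts except $\int_Q\theta(|\nabla v_\varepsilon|^2-|\nabla\varphi_\varepsilon|^2)$. Therefore

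$$\int_Q\theta\,\xi_\varepsilon y_\varepsilon\longrightarrow\langle\!\langle\xi,\theta\varphi\rangle\!\rangle+\int_{\overline Q}\theta\,dP.\tag{3.8}$$

Since $\widehat\beta(y_\varepsilon)\to\widehat\beta(\varphi)$ in $L^1(Q)$, (3.1) and (3.8) imply (2.10). Choosing $\zeta=\varphi$ shows that $P\ge0$. It remains to locate $P$.

## 4. A local estimate

In this section $u$ and $v$ are square integrable together with their spatial gradients, $g\in L^2$, and

$$\partial_tu+\Delta v=0,\qquad\partial_tv-\Delta u+\xi=g,\qquad\xi=\beta_\varepsilon(u).\tag{4.1}$$

We put $y:=u-\varepsilon\xi$ and

$$e:=1+|\nabla u|^2+|\nabla v|^2+|\xi|+\varepsilon\xi^2+g^2,\qquad e(G):=\int_Ge.$$

**Cubes.** Let $\ell_k:=4^{-k}$. The family $\mathcal R_k$ consists of the cubes

$$\{(t,x):(t/\ell_k^2,x/\ell_k)\in n/3+[0,1)^{1+d}\},\qquad n\in\mathbb Z^{1+d}.$$

The class of $n$ modulo $3$ divides all these cubes into $3^{1+d}$ grids. Each grid is nested, because $4\equiv16\equiv1\pmod 3$. In sums over $R'\supseteq R$, the cube $R'$ always belongs to the grid of $R$. The *base* of a cube is its projection on $\mathbb R^d$.

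We fix smooth partitions of unity $\{\chi_R\}_{R\in\mathcal R_k}$ obtained by translating and dilating one function supported in $[\frac1{10},\frac9{10}]^{1+d}$.

Working *in the variables of* $R\in\mathcal R_k$ means that we map $R$ parabolically onto the unit cube, leave $u,v$ unchanged, and multiply $\xi,g,e,\widehat\beta_\varepsilon$ by $\ell_k^2$. The system keeps its form, and the integral of $e$ becomes

$$D(R):=\ell_k^{-d}e(R).$$

Let $u_R,v_R$ be the mean values on $R$. In the variables of $R$,

$$\|u-u_R\|_2\le cD(R)^{1/2},\qquad\|v-v_R\|_2\le c\big(D(R)^{1/2}+D(R)\big).\tag{4.2}$$

Indeed, apply Poincaré's inequality at each time, and use (4.1) to bound the variation in time of the averages of $u$ and $v$ against a fixed spatial bump function.

**Mollifiers.** Fix smooth even probability densities $\vartheta(t)$ and $\rho(x)$ supported in $[-\frac1{20},\frac1{20}]$ and $[-\frac1{20},\frac1{20}]^d$. An index $k$ on a kernel denotes its $L^1$-normalized dilation, to the scale $\ell_k^2$ in time or $\ell_k$ in space. Set $U_k:=\vartheta_k*\rho_k*u$.

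We can write $\rho_1-\rho_0=\operatorname{div}q$ and $\vartheta_1-\vartheta_0=\lambda'$, where $q$ and $\lambda$ are smooth, odd and supported in the same cubes. For instance, $q(x)=\int_{1/4}^1x\rho(x/s)s^{-d-1}ds$. The first equation in (4.1) then gives

$$U_{k+1}-U_k=\operatorname{div}(Y_k'+Y_k''),\qquad Y_k':=\ell_k\,\vartheta_{k+1}*q_k*u,\qquad Y_k'':=-\ell_k^2\,\lambda_k*\rho_k*\nabla v.\tag{4.3}$$

For a cube $R$, let $R^*=5R$ be the concentric cube whose sides are five times as long.

**Proposition 4.1.** *For every $\delta\in(0,1)$ there is $\kappa=\kappa(\delta,d,\widehat\beta)\in(0,1)$ with the following property. Let $R_0\in\mathcal R_{k_0}$, $k_0\ge0$, and $\varepsilon\le\ell_{k_0}^2$. If (4.1) holds in $R_0^*$ and $E:=e(R_0^*)\le\kappa\ell_{k_0}^d$, then*

$$\int_{R_0}\big(\xi(y-U_{k_0})\big)^+\le c\,\delta E.$$

The rest of the section is devoted to the proof. We only consider the cubes of $\mathcal R_{k_0}$ that meet $R_0$, together with their descendants. All of them lie in $3R_0$.

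**First estimate: square sums.** Let $A_R$ be the $L^2(R)$-projection of $u$ on the affine functions of $x$. Let $\widetilde A_R(t,\cdot)$ be the projection of $v(t,\cdot)$ on the affine functions of $x$, taken at each time. In the variables of $R\in\mathcal R_k$, define

$$b(R):=\|u-A_R\|_2+\|v-\widetilde A_R\|_2+\|g\|_2+\|\ell_k^{-1}Y_k''\|_{C^3},\qquad a(R):=\|u-u_R\|_2+b(R).$$

Let $a_k(x)$ be the maximum of $a(R)$ over the cubes $R\in\mathcal R_k$ whose base contains $x$, and zero if there are none.

**Lemma 4.2.** *We have*

$$\sum_{k\ge k_0}\Big(\ell_k^{-2}\|u-U_k\|^2_{L^2(3R_0)}+\sum_{R\in\mathcal R_k}\ell_k^d\,b(R)^2+\int_{\mathbb R^d}a_k^2\Big)\le cE.$$

*Proof.* Let $\chi$ be a standard cutoff for $4R_0$ in $R_0^*$. Put $\tilde u:=\chi(u-u_{R_0^*})$, and denote the Fourier variables by $(\tau,p)$. We have

$$\partial_t\tilde u=-\operatorname{div}(\chi\nabla v)+\nabla\chi\cdot\nabla v+(u-u_{R_0^*})\partial_t\chi.$$

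Together with the first estimate in (4.2), applied to $R_0^*$, this gives

$$\int(|\tau|+|p|^2)\,|\widehat{\tilde u}|^2\le cE.$$

Let $\widehat K_k$ be the symbol of $\vartheta_k*\rho_k$. Since the kernels are even and smooth,

$$\sum_k\Big(\ell_k^{-2}|1-\widehat K_k|^2+\ell_k^2(|\tau|+|p|^2)^2|\widehat K_k|^2\Big)\le c(|\tau|+|p|^2).$$

This bounds the first sum in the statement. It also bounds the contribution of $u-A_R$, because in the original variables

$$\|u-A_R\|_{L^2(R)}\le\|u-U_k\|_{L^2(R)}+c\ell_k^2\big(\|\nabla^2U_k\|_{L^2(R)}+\|\partial_tU_k\|_{L^2(R)}\big).$$

The same argument in the variable $x$ alone, at each time, bounds the contribution of $v-\widetilde A_R$. That of $g$ is at most $c\sum_k\ell_k^2E$. For $Y_k''$, use Sobolev's embedding on each cube and then Plancherel's theorem. The sum over $k$ converges because $\lambda*\rho$ and its derivatives have zero integral.

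Finally, put $\nu(R):=\ell_k|\nabla A_R|$, with the gradient taken in the original variables. Then $a(R)\le c(\nu(R)+b(R))$. If $R'$ is the parent of $R$, comparing $A_R$ with $A_{R'}$ on $R$ gives

$$\nu(R)\le\tfrac14\nu(R')+c\big(b(R)+b(R')\big).$$

Fix a grid. Take the maximum over the cubes with a given base, and then the norm $\nu_k$ in $L^2(\mathbb R^d)$. We obtain

$$\nu_k\le\tfrac14\nu_{k-1}+c(b_k+b_{k-1}),\qquad\text{where } b_k^2:=\sum_{R\in\mathcal R_k}\ell_k^db(R)^2.$$

Since $\nu_{k_0}^2\le cE$ by (4.2), it follows that $\sum_k\nu_k^2\le cE$. ∎

**Second estimate: balance of momentum.** Let $\hat u_R$ be the projection of $u_R$ on $[-1,1]$, and set

$$\mathbb T_R:=S(u,v)+\Big(\tfrac12\xi(y-u_R)-\widehat\beta(y)+\widehat\beta(\hat u_R)\Big)\mathrm{Id}.$$

This tensor is rescaled like $e$.

**Lemma 4.3.** *Suppose that $D(R)\le1$. In the variables of $R$, every compactly supported smooth vector field $X(t,x)\in\mathbb R^d$ satisfies*

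$$\Big|\int\mathbb T_R:\nabla X\Big|\le c\,\|X\|_{C^3}\big(D(R)^{1/2}b(R)+D(R)a(R)\big).$$

*Proof.* Write $u,v$ for $u-u_R,\ v-v_R$, and drop the argument $R$. Let $\mathcal Mw:=X\cdot\nabla w+\frac12w\operatorname{div}X$. We test the second equation in (4.1) by $\mathcal Mu$, the first by $\mathcal Mv$, and subtract. This is justified by spatial mollification, since $g-\xi\in L^2$.

The term $\xi X\cdot\nabla u$ is the derivative of the regularized potential along $X$. By (3.1), the terms containing $\varepsilon\xi^2$ cancel. Moreover, constant tensors do not contribute. We obtain

$$\int\mathbb T_R:\nabla X=\int v\big(\partial_tX\cdot\nabla u+\tfrac12u\operatorname{div}\partial_tX\big)+\tfrac14\int(u^2+v^2)\Delta\operatorname{div}X+\int g\,\mathcal Mu.$$

Assume $\|X\|_{C^3}\le1$. By (4.2), the last integral is bounded by $cD^{1/2}b$. The same bound holds for the second one, because at each time the square of an affine function integrates to zero against $\Delta\operatorname{div}X$.

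In the first integral, write $u=A+w$, where $A$ is the affine projection. After an integration by parts in space, the contribution of $w$ is at most

$$c\|w\|_2(\|v\|_2+\|\nabla v\|_2)\le cD^{1/2}b.$$

Since $A$ does not depend on time, its contribution is

$$\int v\,\partial_t(\mathcal MA)=\int(\xi-g)\mathcal MA-\int w\,\Delta(\mathcal MA).$$

This is at most $c\|A\|_2(D+b)$, and $\|A\|_2\le\min\{a,cD^{1/2}\}$. ∎

**Third estimate: martingales.** In a given grid, let $\mathbb E_k$ be the conditional expectation on the cubes of generation $k$ with respect to the measure $e\,dt\,dx$. Put $\mathbb D_k:=\mathbb E_{k+1}-\mathbb E_k$. For $|h|\le ce$ and $R\in\mathcal R_k$, define

$$[h]_R:=\frac1{e(R)}\int_Rh,\qquad\omega(h,R)^2:=\ell_k^{-d}\sum_{j\ge0}4^{-j}\int_R|\mathbb D_{k+j}(h/e)|^2e.$$

A Lipschitz function on the unit cube oscillates by $O(4^{-j})$ on its descendants of generation $j$. Expanding $h/e$ in martingale differences therefore gives, in the variables of $R$,

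$$\Big|\int(h-[h]_R\,e)\,\zeta\Big|\le c\,\|\zeta\|_{C^1}D(R)^{1/2}\omega(h,R).\tag{4.4}$$

If $|h_k|\le e$ and $\sum_k|h_{k+1}-h_k|\le e$, then

$$\sum_k\sum_{R\in\mathcal R_k}\ell_k^d\,\omega(h_k,R)^2\le cE.\tag{4.5}$$

To see this, fix a grid and $j$, and put $F_k:=h_k/e$. With norms in $L^2(e\,dt\,dx)$,

$$\|\mathbb D_{k+j}F_k\|^2\le\|\mathbb E_{k+j+1}F_{k+1}\|^2-\|\mathbb E_{k+j}F_k\|^2+2\int|h_{k+1}-h_k|.$$

The sum over $k$ is at most $3E$. It remains to sum over $j$ with the weights $4^{-j}$.

**The stopping index.** Let $\eta\in(0,\delta^2)$ be a small number, to be chosen in terms of $\delta$. Let $K>k_0$ be the first index with $\ell_K\le\delta\sqrt\varepsilon$. We call a cube $R$

- *regular* if $D(R')\le\eta$ for all $R'\supseteq R$, and $\sum_{R'\supseteq R}a(R')^2\le\eta$;
- *degenerate* if $\int_R(\xi(y-u_R))^+\le\delta\,e(R)$.

If $\kappa$ is small compared with $\eta$, all cubes of generation $k_0$ are regular by Lemma 4.2. For $z\in R_0$, let $N(z)$ be the first $k\ge k_0$ such that either $k=K$, or $z$ lies in a cube of $\mathcal R_k$ that is nonregular or degenerate.

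Let $R\in\mathcal R_k$ be regular, with $k<K$. Then the mean of $|u-y|=\varepsilon|\xi|$ on $R$ is at most $\varepsilon\ell_k^{-2}\eta\le\eta/\delta^2$. Consequently,

$$|u_R-\hat u_R|\le\frac\eta{\delta^2},\qquad\frac1{|R|}\int_R|y-\hat u_R|\le\sqrt\eta+\frac{2\eta}{\delta^2}.\tag{4.6}$$

We now apply (3.1) with the local mean value $s=\hat u_R$. It gives

$$\big(\xi(y-u_R)\big)^-\le|\widehat\beta(y)-\widehat\beta(\hat u_R)|+|\xi|\,|u_R-\hat u_R|.$$

Recall that $\widehat\beta$ is uniformly continuous, $e\ge1$, and $S\ge0$. By (4.6), for $\eta$ small enough depending only on $\delta$ and $\widehat\beta$,

$$[\mathbb T_R]_R\ge\tfrac\delta4\,\mathrm{Id}\quad\text{if }R\in\mathcal R_k\text{ is regular and nondegenerate, and }k<K.\tag{4.7}$$

**Lemma 4.4.** *Let $|h|\le e$ vanish outside $R_0$, and let $Z_k$ be smooth vector fields. For $R\in\mathcal R_k$, let $s(R)$ bound the $C^3$ norm of $\ell_k^{-1}\chi_RZ_k$ in the variables of $R$. Assume that*

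$$\sum_{R'\supseteq R}s(R')^2\le\sigma^2\quad\text{whenever }R\in\mathcal R_k\text{ meets }\{h\ne0,\ N>k\}.$$

*Then*

$$\Big|\sum_{k\ge k_0}\int_{\{N>k\}}h\operatorname{div}Z_k\Big|\le\frac{c\,\sigma}\delta E.$$

*Proof.* Put $h_k:=h1_{\{N>k\}}$ and write $Z_k=\sum_R\chi_RZ_k$. Only the family $\mathcal A$ of cubes $R\in\mathcal R_k$ that meet $\{h_k\neq0\}$ contributes. These cubes satisfy (4.7).

Fix $R\in\mathcal A$ and work in its variables. Let $Z:=\ell_k^{-1}\chi_RZ_k$, $\mathbb A:=[\mathbb T_R]_R$, and $X:=\mathbb A^{-1}Z$. Then $\mathbb A:\nabla X=\operatorname{div}Z$, and hence

$$\int h_k\operatorname{div}Z=\int(h_k-[h_k]_Re)\operatorname{div}Z+[h_k]_R\Big(\int\mathbb T_R:\nabla X-\int(\mathbb T_R-\mathbb Ae):\nabla X\Big).$$

The entries of $\mathbb T_R$ are linear combinations, with bounded coefficients, of finitely many fixed functions: the entries of $S$, and $\xi y$, $\xi$, $\widehat\beta(y)$, $1$. Let $\omega(R)$ be the sum of $\omega(\cdot,R)$ over these functions and $h_k$. Lemma 4.3 and (4.4) give

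$$\Big|\int h_k\operatorname{div}Z\Big|\le\frac c\delta\,s(R)\Big(D(R)^{1/2}\big(b(R)+\omega(R)\big)+D(R)a(R)\Big).$$

Returning to the original variables multiplies this bound by $\ell_k^d$. By the Cauchy–Schwarz inequality, the total is at most

$$\frac c\delta\Big(\sum_{\mathcal A}e(R)s(R)^2\Big)^{1/2}\Big(\sum_{\mathcal A}\ell_k^d\big(b(R)^2+\omega(R)^2\big)+\sum_{\mathcal A}e(R)a(R)^2\Big)^{1/2}.$$

At every point, the sum of $s(R)^2$ over the cubes of $\mathcal A$ containing it is at most $c\sigma^2$. The corresponding sum of $a(R)^2$ is at most $c\eta$. We conclude by Lemma 4.2 and (4.5). ∎

**Fourth estimate: no concentration in space.** For a family $\mathcal B$ of bases, put

$$G(\mathcal B):=\{z=(t,x)\in R_0:\ x\in B\text{ for some }B\in\mathcal B\text{ of generation at most }N(z)\}.$$

**Lemma 4.5.** *If $L\ge1$ and $|\bigcup\mathcal B|\le\exp(-L)\,\ell_{k_0}^d$, then $e(G(\mathcal B))\le c\,\delta^{-1}L^{-1/2}E$.*

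*Proof.* Let $J(L)$ be the supremum of $e(G(\mathcal B))$ over all such families. Since $N\le K$, we have $J(L)=0$ for large $L$. It therefore suffices to show that

$$J(L)\le J(2L)+c\,\delta^{-1}L^{-1/2}E,\tag{4.8}$$

and then to sum over the values $2^jL$.

Given a nonempty family $\mathcal B$, define

$$\Phi:=\min\Big\{1,\Big(1+\frac2L\log\big(3^d\,\mathsf M1_{\bigcup\mathcal B}\big)\Big)^+\Big\},\qquad\Phi_k:=\rho_k*\Phi.$$

By (T1), $\|\Phi\|_{BMO}\le c/L$. Moreover, $\Phi=1$ on $3B$ for every $B\in\mathcal B$. Hence $\Phi_{N(z)}(x)=1$ for $z=(t,x)\in G(\mathcal B)$. The weak type inequality for $\mathsf M$ gives $\Phi_{k_0}\le c\exp(-L/2)$.

We have $\Phi_{k+1}-\Phi_k=\operatorname{div}Z_k$, with $Z_k:=\ell_kq_k*\Phi$. For a base $B$ of generation $k$, let $s(B)$ be the rescaled $C^3(B)$ norm of $q_k*\Phi$. Sobolev's embedding and (T2), applied to $q$ and its derivatives, show that the hypothesis of (T3) holds with $\sigma=c/L$.

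Let $\mathcal B'$ be the family of bases with $\sum_{B'\supseteq B}s(B')^2>C_1/L$. If $C_1=C_1(d)$ is large enough, (T3) gives

$$\Big|\bigcup\mathcal B'\Big|\le\exp(-2L)\,\ell_{k_0}^d.$$

Now take $h:=e\,1_{G(\mathcal B)\setminus G(\mathcal B')}$. If $R\in\mathcal R_k$ meets $\{h\ne0,\ N>k\}$, its base is not in $\mathcal B'$. Thus Lemma 4.4 applies with $\sigma=cL^{-1/2}$, and

$$\int h=\int h\,\Phi_{k_0}+\sum_k\int_{\{N>k\}}h\operatorname{div}Z_k\le c\,\delta^{-1}L^{-1/2}E.$$

This proves (4.8). ∎

**Conclusion of the proof of Proposition 4.1.** Let $G:=\{z\in R_0:\xi(y-U_{k_0})>0\}$. We split

$$\int_G\xi(y-U_{k_0})\le\int_G\xi(U_N-U_{k_0})+\int_{R_0}\big(\xi(y-U_N)\big)^+.\tag{4.9}$$

For the first term, we use (4.3) and Lemma 4.4 with $h=\xi1_G$. Since $q$ has zero integral, we may take $s(R)=c\,a(R)$. This term is therefore at most $c\sqrt\eta\,E/\delta$.

For the second term, we distinguish three cases.

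*(i) Points with $N=K$.* Here $\xi(y-U_K)\le\xi(u-U_K)$. By Lemma 4.2, these points contribute at most

$$(E/\varepsilon)^{1/2}\,c\,\ell_KE^{1/2}\le c\delta E.$$

*(ii) Points $z$ with $N(z)=k<K$ such that all cubes of $\mathcal R_k$ containing $z$ are regular.* One of these cubes, say $R$, is degenerate. It is a maximal degenerate cube of its grid, by the definition of $N(z)$.

Choose $R'\in\mathcal R_k$ with $\chi_{R'}(z)\neq0$. Then $|U_k(z)-u_{R'}|\le ca(R')$. Since $R$ and $R'$ overlap in a fixed fraction of their volume, also $|u_R-u_{R'}|\le c(a(R)+a(R'))$. Hence, at $z$,

$$\big(\xi(y-U_k)\big)^+\le\big(\xi(y-u_R)\big)^++c\sqrt\eta\,|\xi|.$$

The maximal degenerate cubes of a grid are disjoint. These points thus contribute at most $c(\delta+\sqrt\eta)E$.

*(iii) The remaining points.* They belong to $G(\mathcal B)$, where $\mathcal B$ is the family of bases of nonregular cubes. Each such base is contained in

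$$\Big\{\sum_ka_k^2>\eta\Big\}\cup\Big\{\mathsf M\Big(\int e\,1_{R_0^*}\,dt\Big)>\eta\Big\}.$$

By Lemma 4.2 and the weak type inequality, this set has measure at most $cE/\eta\le c(\kappa/\eta)\ell_{k_0}^d$.

At these points $N>k_0$, and all cubes of generation $N-1$ containing the point are regular. So $|U_N|\le c$ by (4.6). By Lemma 4.5, the contribution is at most $c\,\delta^{-1}L^{-1/2}E$, where $L=\log(\eta/(c\kappa))$.

It remains to choose $\eta\le\delta^4$ so small that (4.7) holds, and then $\kappa$ so small that $L\ge\delta^{-4}$. ∎

## 5. Existence

### 5.1. Proof of Theorem 2.2: location of the defect

In this subsection we subtract $m'|x|^2/(2d)$ from $v_\varepsilon$ and $v$, and $m''|x|^2/(2d)$ from $g_\varepsilon$ and $g$, without changing notation. Then $(\varphi_\varepsilon,v_\varepsilon)$ solves (4.1) in $Q$. Along a subsequence, the corresponding densities $e_\varepsilon$ converge to a finite measure $\bar e$ on $\overline Q$. Set

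$$C_r(t,x):=(t-r^2,t+r^2)\times B_r(x),\qquad\Sigma:=\Big\{z\in Q:\limsup_{r\to0}r^{-d}\,\bar e(C_r(z))>0\Big\}.$$

By Vitali's covering lemma, $\Sigma$ has $\sigma$-finite $d$-dimensional Hausdorff measure.

Fix a compact set $\mathcal K\subset Q$ and $\delta\in(0,1)$, and take $\kappa$ from Proposition 4.1. For large $k$, call a cube $R\in\mathcal R_k$ that meets $\mathcal K$ *light* if $\bar e(\overline{R^*})<\kappa\ell_k^d$, and *heavy* otherwise. Put $\theta_k:=\sum_{R\text{ light}}\chi_R$. We claim that

$$\limsup_{k\to\infty}\int\theta_k\,dP\le c\delta.\tag{5.1}$$

Let $U_{k,\varepsilon}$, $U_k$ and $V_k$ be the mollifications of $\varphi_\varepsilon$, $\varphi$ and $v$. By (3.8),

$$\int\theta_k\,dP=\lim_{\varepsilon\to0}\int_Q\theta_k\,\xi_\varepsilon(y_\varepsilon-U_{k,\varepsilon})-\langle\!\langle\xi,\theta_k(\varphi-U_k)\rangle\!\rangle.$$

Proposition 4.1 applies to every light cube when $\varepsilon$ is small. Since the cubes $R^*$ have bounded overlap, the limit is at most $c\delta$.

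To treat the last term, put $w:=\varphi-U_k$, so that $\partial_tw=-\Delta(v-V_k)$. By (2.7),

$$\langle\!\langle\xi,\chi_Rw\rangle\!\rangle=\int\Big((v-v_R)w\,\partial_t\chi_R+\nabla\big(\chi_R(v-v_R)\big)\cdot\nabla(v-V_k)-\nabla\varphi\cdot\nabla(\chi_Rw)+g\chi_Rw\Big).$$

On a light cube, (4.2) passes to the limit and gives $\|v-v_R\|_{L^2(R)}\le c\ell_k\bar e(\overline R)^{1/2}$. Summing over the light cubes, we find

$$|\langle\!\langle\xi,\theta_kw\rangle\!\rangle|\le c\big(\ell_k^{-1}\|w\|_2+\|\nabla w\|_2+\|\nabla(v-V_k)\|_2\big),$$

with norms taken on a fixed compact neighborhood of $\mathcal K$. The last two norms tend to zero. So does the first term, by the Plancherel argument of Lemma 4.2, which uses only the first equation. This proves (5.1).

If $z\in\mathcal K\setminus\Sigma$, then $\theta_k(z)=1$ for all large $k$. Fatou's lemma gives $P(\mathcal K\setminus\Sigma)\le c\delta$. Since $\delta$ and $\mathcal K$ are arbitrary, $P(Q\setminus\Sigma)=0$. This completes the proof for $d=3$.

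### 5.2. Proof of Theorem 2.2: the two-dimensional case

Let $d=2$. We return to the original $v$ and $g$, and put $\mathbb P:=\mathbb S+\frac12P\,\mathrm{Id}$. This is a positive semidefinite matrix-valued measure.

**Lemma 5.1.** *For each $\ell$ in a sequence tending to zero, let $\{X_j\}$ be a finite family of smooth vector fields on $\overline Q$ that vanish on $(0,T)\times\Gamma$. Suppose that $X_j$ is supported in $C_j=C_{\Lambda\ell}(t_j,x_j)$, where $\Lambda$ is fixed, the time interval of $C_j$ lies in $(0,T)$, and either $x_j\in\Gamma$ or $C_j\subset Q$.*

*Assume that $|\bigcup_jC_j|\to0$, and that the overlap of the $C_j$ and the quantities*

$$\ell^{-1}|X_j|+|\nabla X_j|+\ell|\nabla^2X_j|+\ell|\partial_tX_j|$$

*are uniformly bounded. Then*

$$\sum_j\Big|\int\nabla X_j:d\mathbb P\Big|\to0.$$

*Proof.* For $X=X_j$ and any constant $c_j$, the approximating solutions satisfy

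$$\begin{aligned}&\int_Q\Big(S(\varphi_\varepsilon,v_\varepsilon):\nabla X+\big(\tfrac12|\nabla v_\varepsilon|^2-\tfrac12|\nabla\varphi_\varepsilon|^2-\widehat\beta_\varepsilon(\varphi_\varepsilon)\big)\operatorname{div}X\Big)\\&\qquad=\int_Q\Big((v_\varepsilon-c_j)\big(\nabla\varphi_\varepsilon\cdot\partial_tX-\nabla v_\varepsilon\cdot\nabla\operatorname{div}X\big)+g_\varepsilon X\cdot\nabla\varphi_\varepsilon\Big).\end{aligned}$$

This follows by computing $\partial_t((v_\varepsilon-c_j)\nabla\varphi_\varepsilon)$. To justify it, project the linear system with right-hand side $g_\varepsilon-\xi_\varepsilon$ on finitely many Neumann eigenfunctions, and then remove the projection.

As $\varepsilon\to0$, we obtain the same identity for $(\varphi,v)$, with $\widehat\beta$ in place of $\widehat\beta_\varepsilon$ and the additional term $\int\nabla X:d\mathbb P$ on the left.

Let $e_0:=1+|\nabla\varphi|^2+|\nabla v|^2+g^2\in L^1(Q)$, and let $c_j$ be the mean of $v$ on $C_j\cap Q$. The proof of (4.2), applied to (2.7), gives

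$$\|v-c_j\|_{L^2(C_j\cap Q)}\le c\ell\,e_0(C_j)^{1/2}+c|\xi|(C_j).$$

Therefore

$$\Big|\int\nabla X_j:d\mathbb P\Big|\le c\,e_0(C_j)+c\,\ell^{-1}|\xi|(C_j)\,e_0(C_j)^{1/2}.$$

Fix $M>1$. The sum over the indices with $|\xi|(C_j)\le M\ell^2$ is at most

$$c\,e_0\Big(\bigcup_jC_j\Big)+c\sqrt M\,e_0\Big(\bigcup_jC_j\Big)^{1/2},$$

which tends to zero. There are at most $c/(M\ell^2)$ other indices, and by (3.7) each contributes at most $c\ell^2$. The upper limit is thus at most $c/M$, and $M$ is arbitrary. ∎

**The heavy cubes.** Keep $\mathcal K$, $\delta$ and $\kappa$ as above, and write $\ell=\ell_k$. There are at most $c/(\kappa\ell^2)$ heavy cubes.

Fix $\Lambda>2$. For a heavy cube $R$ with center $(t_R,x_R)$, define

$$X_R:=\theta\Big(\frac{t-t_R}{\ell^2}\Big)\chi\Big(\frac{x-x_R}{\Lambda\ell}\Big)\,\ell\,(\nabla\Psi)\Big(\frac{x-x_R}\ell\Big),\qquad\Psi(x):=\sqrt{1+|x|^2}.$$

Here $\theta,\chi\ge0$ are cutoffs supported in the unit balls, chosen so that their product above equals $1$ on $R$. The function $\Psi$ is convex, $|\nabla\Psi|\le1$, and $\Delta\Psi$ is positive. By (3.7), the term containing $\nabla\chi$ contributes at most $c\ell^2/\Lambda$. Hence

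$$P(R)\le c\int\nabla X_R:d\mathbb P+\frac{c\,\ell^2}\Lambda,$$

with $c$ independent of $\Lambda$.

For fixed $\Lambda$ and $\kappa$, the cylinders $C_{\Lambda\ell}(t_R,x_R)$ have bounded overlap and total volume $O(\ell^2)$. Lemma 5.1 therefore gives

$$\limsup_{k\to\infty}\sum_{R\text{ heavy}}P(R)\le\frac c{\kappa\Lambda}.$$

Together with (5.1), this yields $P(\mathcal K)\le c\delta+c/(\kappa\Lambda)$. Letting first $\Lambda\to\infty$ and then $\delta\to0$, we conclude that $P(Q)=0$.

**The boundary.** Let $\mathsf d$ be the distance from $\Gamma$. Take $0\le\theta\in C_c^\infty(0,T)$ and $\Psi_0\in C_c^\infty([0,1))$ with $\Psi_0(0)=0$ and $\Psi_0'(0)=1$. For small $\ell$, set

$$X:=\theta(t)\,\ell\,\Psi_0(\mathsf d/\ell)\,\nabla\mathsf d.$$

A partition of unity at the parabolic scale $\ell$ splits $X$ into a family that satisfies the assumptions of Lemma 5.1. Hence $\int\nabla X:d\mathbb P\to0$.

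On the other hand, $\nabla X$ converges boundedly and everywhere to $\theta\,1_\Gamma\,\mathbf n\otimes\mathbf n$. It follows that

$$0=\int_{(0,T)\times\Gamma}\theta\,\mathbf n\otimes\mathbf n:d\mathbb P\ge\frac12\int_{(0,T)\times\Gamma}\theta\,dP.$$

Finally, $P$ does not charge $\{0,T\}\times\overline\Omega$, by (3.7). Thus $P=0$ on $\overline Q$, and Theorems 2.1 and 2.2 are proved. ∎

### 5.3. Proof of Corollary 2.3

For $\theta\in C_c^\infty(Q)$, we have $\theta U_k\to\theta\varphi$ in $\mathcal V$. Let $\tilde\varphi$ be a weak star cluster point of $U_k$ in $L^\infty(|\xi|)$, locally in $Q$. Then $|\tilde\varphi|\le1$, $\tilde\varphi\,\xi^a=\varphi\,\xi^a$, and

$$\langle\!\langle\xi,\theta\varphi\rangle\!\rangle=\int\theta\tilde\varphi\,d\xi.$$

Taking a constant $\zeta=r\in[-1,1]$ in (2.10), we obtain the inequality between measures

$$(r-\tilde\varphi)\,\xi\le\big(\widehat\beta(r)-\widehat\beta(\varphi)\big)\,dt\,dx+P\quad\text{in }Q.$$

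The set $\Sigma$ has Lebesgue measure zero. Comparing the absolutely continuous parts for rational $r$ therefore gives $\xi^a\in\beta(\varphi)$ a.e.

Comparing the singular parts for $r=\pm1$ gives $|\xi^s|\le\tilde\varphi\,\xi^s$ outside $\Sigma$, and in all of $Q$ if $d=2$. Thus every cluster point equals $d\xi^s/d|\xi^s|$ there. Since $|U_k|\le1$ and the limit has modulus one, the convergence is strong in $L^1(|\xi^s|)$ on compact sets. ∎
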